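\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bo}{\mathbf 0}

\title{A short proof of the finiteness of regular ternary quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Ricci proved that the positive primitive ternary regular complete quadratic polynomials of a given conductor fall into finitely many equivalence classes. We give a short elementary proof, based on one lattice point count and one auxiliary prime. It uses neither Watson transformations nor character sum estimates. The conductor plays no role in the argument, so the number of classes is finite even when all conductors are taken together.
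\end{abstract}

\section{Introduction}

Let $f(\bx)$ be a quadratic polynomial with rational coefficients in the variables $\bx=(x_1,x_2,x_3)$. A rational number which is a value of $f$ on $\z^3$ is also a value of $f$ on $\mathbb R^3$, and on $\z_p^3$ for every prime $p$. When the converse holds for all rational numbers, $f$ is called \emph{regular}.

The basic finiteness theorem is due to Watson \cite{w1,w2}: the primitive positive definite regular ternary quadratic forms make up finitely many classes. Jagy, Kaplansky and Schiemann \cite{jks} showed that there are at most 913. Inhomogeneous examples exist as well.

\begin{exam}
Let $g(\bx)=\sum_{i=1}^3 x_i(x_i+1)/2$. A rational number represented by $g$ over $\mathbb R$ and over every $\z_p$ is an integer not less than $-3/8$. By Gauss's theorem on triangular numbers, $g$ represents all such integers. Hence $g$ is regular, and so is $8g+3=\sum_{i=1}^3(2x_i+1)^2$.
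\end{exam}

Chan and Oh \cite{co} proved the analogue of Watson's theorem for weighted sums of three triangular numbers, and Chan and Ricci \cite{cr} found a common generalization of the two results. We recall their terminology. The polynomial $f$ is \emph{integral} if $f(\z^3)\subseteq\z$, and \emph{primitive} if moreover these values have greatest common divisor 1. It is \emph{complete} if $f(\bx)=F(\bx+\bv)$ for a quadratic form $F$ and a vector $\bv\in\q^3$. Such an $f$ is \emph{positive} when $F$ is positive definite, and its \emph{conductor} is then the order of $\bv$ in $\q^3/\z^3$. The polynomials \emph{equivalent} to $f$ are the $f(\bx T+\bu)$ with $T\in\mathrm{GL}_3(\z)$ and $\bu\in\z^3$. We shall prove the following.

\begin{thm}\label{main}
The positive primitive ternary regular complete quadratic polynomials fall into finitely many equivalence classes. In particular, so do those of any fixed conductor $c$.
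\end{thm}

The second assertion is the main theorem of \cite{cr}. We know of no earlier statement of the first, although for polygonal forms the conductor has been bounded by He and Kane \cite{hk} and, explicitly, by Kim \cite{kim}.

The proof in \cite{cr}, like that in \cite{co}, has three stages. It bounds the discriminant of a polynomial which has been simplified by Watson transformations, then bounds the primes which these transformations removed, and finally returns to the original polynomial. Burgess's character sum estimate supplies small integers with prescribed quadratic characters. The later papers \cite{hk,kim} also rely on Watson transformations.

One observation lets us work directly with the given polynomial. Let $d$ be its discriminant, suitably normalized. An odd prime $p$ can obstruct more than one residue class modulo $p$ only if $p^2\mid d$, so the product of all such primes is at most $d^{1/2}$. We therefore consider the integers below $X=d^{2/3}$. Because $X$ is much larger than $d^{1/2}$, the conditions at these primes can be counted over complete periods, and about $X^{1-\epsilon}$ or more of these integers are locally represented. Because $X$ is much smaller than $d$, the ellipsoid which must contain their representations has too small a volume to hold so many lattice points, unless they all lie in a plane of small discriminant. A single inert prime rules this out.

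Several ingredients come from earlier work. Bounding the first two minima by a count and the third by inert primes is the plan of \cite{co,cr}, which draw on Earnest \cite{e}. The obstruction in Lemma \ref{binary} is that of \cite[Lemma 2.1]{co}. Lemma \ref{sieve} is Legendre's sieve, and Lemma \ref{local} is a variant of \cite[Lemma 2.3]{cr} and \cite[Lemma 3.2]{co}. The idea that a ternary form of large discriminant must miss many locally represented integers is Watson's \cite{w2}. We have not been able to consult that paper, and for quadratic forms our count may overlap with his. No result of these papers is assumed below. We use only Hensel's lemma, quadratic reciprocity, and two textbook facts on forms over $\z_p$.

Section 2 normalizes the polynomials and describes their local values. Section 3 contains the sieve and the construction of the auxiliary prime. Theorem \ref{main} is proved in Section 4. Section 5, which is not needed for that proof, applies the method to polygonal forms.

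\section{Preliminaries}

\begin{defn}
An integral ternary polynomial $g$ is \emph{normalized} if there is no prime modulo which it is constant on $\z^3$, and
$$g(\bx)=\tfrac12 Q(\bx+\bv)-\theta,$$
where $Q(\bx)=\bx A\bx^t$ for a positive definite rational symmetric matrix $A$, $\bv\in\q^3$, and $0\le\theta<1$. The \emph{discriminant} of $g$ is $d=\det A$.
\end{defn}

A normalized polynomial represents every nonnegative number over $\mathbb R$. If $\be_1,\be_2,\be_3$ is the standard basis of $\z^3$, the entries of $A$ are $g(\be_i+\be_j)-g(\be_i)-g(\be_j)+g(\bo)$, and those of $2\bv A$ are $g(\be_i)-g(-\be_i)$. All of these are integers. Hence $d$ is a positive integer, and
\begin{equation}\label{integral}
2g\in\z[\bx],\qquad 2d\,\bv\in\z^3.
\end{equation}

We use Hensel's lemma in the following form: if $H\in\z_p[s]$ and $|H(s_0)|_p<|H'(s_0)|_p^2$ for some $s_0\in\z_p$, then $H$ has a root in $\z_p$. For odd $p$, we also use that every quadratic form over $\z_p$ can be diagonalized, and that $u_1y_1^2+u_2y_2^2$ represents every unit of $\z_p$ when $u_1,u_2$ are units \cite[\S\S 91--92]{om}.

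\begin{lem}\label{local}
Let $g$ be normalized of discriminant $d$, and let $p$ be a prime. Then $g(\z_p^3)$ contains
\begin{enumerate}
\item[(a)] a residue class modulo $16$, if $p=2$;
\item[(b)] at least $(p-1)/2$ residue classes modulo $p$, if $p$ is odd;
\item[(c)] at least $p-1$ residue classes modulo $p$, if $p$ is odd and $p^2\nmid d$;
\item[(d)] all of $\z_p$, if $p\nmid 2d$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\bu\in\z^3$ with $g(\bu)\not\equiv g(\bo)\pmod p$, and put $H(s)=2g(s\bu)\in\z[s]$. Since $H$ is quadratic,
$$H'(0)+H'(1)=2\bigl(H(1)-H(0)\bigr)=4\bigl(g(\bu)-g(\bo)\bigr).$$
If $p=2$, it follows that $8\nmid H'(s_0)$ for some $s_0\in\{0,1\}$. By Hensel's lemma, $H(s)=2n$ is soluble in $\z_2$ whenever $2n\equiv H(s_0)\pmod{32}$. This gives (a).

If $p$ is odd, it follows that the linear polynomial $H'$ has at most one zero modulo $p$. On the other residues $H/2$ takes at least $(p-1)/2$ values modulo $p$, since it takes no value more than twice. Hensel's lemma now gives (b).

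If also $p^2\nmid d$, then at least two coefficients in a diagonalization of $Q$ over $\z_p$ are units. Completing two squares brings $g$ to the shape
$$u_1y_1^2+u_2y_2^2+\psi(y_3),\qquad u_1,u_2\in\z_p^\times,\quad\psi\in\z_p[y_3].$$
This represents $n\in\z_p$ as soon as $n\not\equiv\psi(y_3)\pmod p$ for some $y_3$, which gives (c). If $p\nmid d$, the quadratic coefficient of $\psi$ is a unit too. Then $\psi$ takes at least two values modulo $p$, which gives (d).
\end{proof}

The next lemma is Hermite's classical reduction.

\begin{lem}\label{hermite}
A positive definite ternary form with an integer matrix of determinant $d$ is $\mathrm{GL}_3(\z)$-equivalent to a form
\begin{equation}\label{reduced}
h_1(x_1+u_{12}x_2+u_{13}x_3)^2+h_2(x_2+u_{23}x_3)^2+h_3x_3^2
\end{equation}
with $|u_{ij}|\le\frac12$, $h_1\ge1$, $h_{i+1}\ge\frac34h_i$ and $h_1h_2h_3=d$. In particular, there are finitely many classes of such forms for each $d$.
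\end{lem}

\begin{proof}
In any basis of $\z^3$, completing squares gives an expression \eqref{reduced}. The numbers $h_1$, $h_1h_2$, $h_1h_2h_3$ are the leading principal minors of the matrix, so they are positive integers. Choose a basis for which $(h_1,h_1h_2)$ is lexicographically least. By adding multiples of earlier basis vectors to later ones we arrange that $|u_{ij}|\le\frac12$, without changing the $h_i$. Interchanging the $i$th and $(i+1)$st basis vectors replaces $h_i$ by $h_{i+1}+u_{i,i+1}^2h_i$ and does not change $h_j$ for $j<i$. Minimality therefore gives $h_{i+1}\ge\frac34h_i$. These conditions bound the entries of the matrix in terms of $d$.
\end{proof}

\section{Some Technical Lemmas}

We write $\omega(N)$ for the number of distinct primes dividing $N$.

\begin{lem}\label{sieve}
Let $R$ be a product of at most $t$ distinct primes. Among any $4^t$ consecutive terms of an arithmetic progression of integers with difference prime to $R$, at least one is prime to $R$.
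\end{lem}

\begin{proof}
For $e\mid R$, the number of these terms divisible by $e$ differs from $4^t/e$ by less than 1. By inclusion and exclusion, the number of terms prime to $R$ is strictly greater than $4^t\prod_{p\mid R}(1-1/p)-2^t\ge0$.
\end{proof}

\begin{lem}\label{binary}
Let $\varphi(\by)$ be a binary quadratic polynomial with $2\varphi\in\z[\by]$. Suppose that its quadratic part is $\frac12q$, where $q$ has an integer matrix of determinant $D>0$. For every positive integer $N$, there are a prime $\ell\nmid2N$ with $\ell<4^{\omega(N)+1}D$ and a residue class modulo $\ell^2$ which contains no value of $\varphi$ on $\z^2$.
\end{lem}

\begin{proof}
The numbers $4Dj-1$, $1\le j\le4^{\omega(N)}$, are prime to $2D$. By Lemma \ref{sieve}, applied to the primes dividing $N$ but not $2D$, one of them is prime to $2DN$. Call it $n$. Since $n\equiv-1\pmod{4D}$, quadratic reciprocity shows that the Jacobi symbol $\left(\frac{-D}{n}\right)$ equals $-1$. Hence $\left(\frac{-D}{\ell}\right)=-1$ for some prime $\ell\mid n$.

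As $\ell\nmid2D$, we can write $\varphi(\by)=\frac12q(\by+\bw)+\beta$ with $\bw\in\z_\ell^2$ and $\beta\in\z_\ell$. The form $q$ has no nontrivial zero modulo $\ell$. So if $\ell$ divides $q(\by+\bw)$, then so does $\ell^2$. Thus $\varphi$ misses the class of $\beta+\ell$ modulo $\ell^2$.
\end{proof}

\section{Bounding the Discriminant}

In this section $g$ is normalized of discriminant $d$, and $t=\omega(d)$. We call an integer \emph{admissible} if $g$ represents it over $\z_p$ for every prime $p$. The constants implied by $\ll$ are absolute. For fixed $C\ge1$ and $\epsilon>0$, we have
\begin{equation}\label{small}
C^t=o(d^\epsilon)\qquad\text{as } d\to\infty,
\end{equation}
because $C\le p^{\epsilon/2}$ for all but finitely many primes $p$.

\begin{prop}\label{lower}
Let $k$ be a positive integer prime to $2d$, and let $X\ge16\cdot4^tk\sqrt d$. Then every interval $[s,s+X)$ contains at least $X/(32\cdot12^tk)$ admissible integers from each residue class modulo $k$.
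\end{prop}

\begin{proof}
Let $P$ be the product of the odd primes $p$ with $p^2\mid d$, and $R$ the product of the other odd primes dividing $d$. Then $P\le\sqrt d$, and $16$, $P$, $R$, $k$ are pairwise coprime. Put $M=16Pk$.

By Lemma \ref{local}(a), (b) and the Chinese Remainder Theorem, a given class modulo $k$ contains at least $\prod_{p\mid P}(p-1)/2\ge P/3^t$ classes modulo $M$ whose members are represented over $\z_p$ for all $p\mid2P$. By Lemma \ref{local}(c), (d), there is an integer $n_0$ such that a member $n$ of any of these classes is admissible whenever $n-n_0$ is prime to $R$. By Lemma \ref{sieve}, each of these classes therefore has an admissible member in every half-open interval of length $4^tM$. Since $X\ge4^tM$, the number we seek is at least
\[
\frac{P}{3^t}\left\lfloor\frac{X}{4^tM}\right\rfloor\ge\frac{P}{3^t}\cdot\frac{X}{2\cdot4^tM}=\frac{X}{32\cdot12^tk}.\qedhere
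\]
\end{proof}

\begin{prop}\label{bound}
The discriminants of the regular normalized polynomials are bounded.
\end{prop}

\begin{proof}
Suppose that $g$ is regular and that $d$ is sufficiently large. After a change of basis, we may take $Q$ to be as in Lemma \ref{hermite}. Put
$$D=h_1h_2,\qquad X=d^{2/3},\qquad S=\{\bx\in\z^3: g(\bx)<X\}.$$
By regularity, every admissible integer in $[0,X)$ is a value of $g$ on $S$. By \eqref{small} we may apply Proposition \ref{lower} with $k=1$, and so $|S|\gg12^{-t}X$.

On the other hand, each $\bx\in S$ satisfies $Q(\bx+\bv)<2X+2\le4X$. In view of \eqref{reduced}, once the coordinates after $x_i$ have been chosen, $x_i$ is confined to an interval of length $4\sqrt{X/h_i}$. Since $h_i\gg1$ for all $i$, and $h_ih_j\gg D$ for $i\ne j$, we get
\begin{equation}\label{upper}
|S|\le\prod_{i=1}^3\left(1+4\sqrt{X/h_i}\right)\ll X^{1/2}+\frac{X}{D^{1/2}}+\frac{X^{3/2}}{d^{1/2}}.
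\end{equation}
Comparing the two bounds and dividing by $X$ gives $12^{-t}\ll D^{-1/2}+d^{-1/6}$. The last term is $o(12^{-t})$ by \eqref{small}, and hence
\begin{equation}\label{D}
D\ll144^t.
\end{equation}
By \eqref{small} again, $h_3=d/D>16X$. The interval containing $x_3$ thus has length less than 1, so all points of $S$ have the same third coordinate $\xi$.

Now apply Lemma \ref{binary} to $\varphi(x_1,x_2)=g(x_1,x_2,\xi)$ with $N=d$. We obtain a prime $\ell\nmid2d$ with $\ell<4^{t+1}D\ll576^t$, and a class modulo $\ell^2$ containing no value of $g$ on $S$. But $X\ge16\cdot4^t\ell^2\sqrt d$ by \eqref{small}. So Proposition \ref{lower}, with $k=\ell^2$, shows that this class contains an admissible integer in $[0,X)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f(\bx)=F(\bx+\bv)$ be a polynomial as in the theorem. Let $a>0$ be the greatest common divisor of the integers $f(\bx)-f(\bo)$, $\bx\in\z^3$, and let $r\equiv f(\bo)\pmod a$ with $0\le r<a$. Then $g=(f-r)/a$ is normalized, with $Q=2F/a$ and $\theta=r/a$. It is regular, since the equations $g=n$ and $f=an+r$ have the same solutions.

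By Proposition \ref{bound}, $d$ is bounded. By Lemma \ref{hermite}, we may replace $f$ by an equivalent polynomial so that $Q$ belongs to a fixed finite set. By \eqref{integral}, a translation by a vector of $\z^3$ then puts $\bv$ in a fixed finite set. Finally, $Q$ and $\bv$ determine $f=\frac a2Q(\bx+\bv)$, because at most one positive multiple of $Q(\bx+\bv)$ is primitive.
\end{proof}

\section{Polygonal Forms}

For $m\ge3$ and positive integers $a_1,a_2,a_3$ with $\gcd(a_1,a_2,a_3)=1$, the polynomial
$$\Delta(\bx)=\sum_{i=1}^3a_i\,\frac{(m-2)x_i^2-(m-4)x_i}{2}$$
is called a \emph{primitive ternary $m$-gonal form}. Its minimum on $\z^3$ is 0, but it may represent negative integers locally. For this reason Kim \cite{kim} works with a weaker condition, \emph{tight regularity}, which disregards the integers below the minimum. Our argument covers this condition after a small change.

\begin{prop}\label{tight}
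Let $g$ be normalized, with minimum $\mu$ on $\z^3$. If $g$ represents every admissible integer $n\ge\mu$, then its discriminant is less than an absolute constant.
\end{prop}

\begin{proof}
We follow the proof of Proposition \ref{bound}, using the interval $[\mu,\mu+X)$ and the set $S=\{\bx\in\z^3:g(\bx)<\mu+X\}$. As before, $|S|\gg12^{-t}X$. If $\bx,\by\in S$ are congruent modulo 2, then
$$Q\left(\frac{\bx-\by}{2}\right)=g(\bx)+g(\by)-2g\left(\frac{\bx+\by}{2}\right)<2X.$$
Hence $S$ is covered by eight translates of $2S_0$, where $S_0=\{\bz\in\z^3:Q(\bz)<2X\}$. The bound \eqref{upper} holds for $S_0$, so we again obtain \eqref{D} and $h_3>16X$. Thus $z_3=0$ on $S_0$, and $S$ lies in at most eight planes $x_3=\xi_j$.

Apply Lemma \ref{binary} to the polynomials $g(x_1,x_2,\xi_j)$ in turn, with $N=d\ell_1\cdots\ell_{j-1}$. This gives distinct primes $\ell_j\nmid2d$ with $\ell_j<4^{t+8}D$. Put $k=\prod_j\ell_j^2\ll576^{16t}$. By the Chinese Remainder Theorem, some class modulo $k$ contains no value of $g$ on $S$. For large $d$ this contradicts Proposition \ref{lower}, by \eqref{small}.
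\end{proof}

\begin{cor}
There are only finitely many quadruples $(m,a_1,a_2,a_3)$ as above for which $\Delta$ represents every nonnegative integer that it represents over all $\z_p$. In particular, $\Delta$ is regular for only finitely many quadruples.
\end{cor}

\begin{proof}
The form $\Delta$ takes the values $0,a_1,a_2,a_3$, so it is not constant modulo any prime. It therefore differs by an integer from a normalized polynomial, whose discriminant is $(m-2)^3a_1a_2a_3$. Proposition \ref{tight} bounds this number.
\end{proof}

The second assertion was known from \cite{cr} and \cite{hk} combined. Under the hypothesis of the first, Kim \cite{kim} proves that $m\le712$. Our constants are effective, but the bound they give for $m$ is much larger.

\begin{thebibliography}{9}

\bibitem{co} W. K. Chan and B.-K. Oh, \emph{Representations of integral quadratic polynomials}, Contemp. Math. \textbf{587} (2013), 31--46; arXiv:1208.6060.

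\bibitem{cr} W. K. Chan and J. Ricci, \emph{The representation of integers by positive ternary quadratic polynomials}, J. Number Theory \textbf{156} (2015), 75--94; arXiv:1505.00281.

\bibitem{e} A. G. Earnest, \emph{The representation of binary quadratic forms by positive definite quaternary quadratic forms}, Trans. Amer. Math. Soc. \textbf{345} (1994), 853--863.

\bibitem{hk} Z. He and B. Kane, \emph{Regular ternary polygonal forms}, arXiv:1905.01423.

\bibitem{jks} W. C. Jagy, I. Kaplansky and A. Schiemann, \emph{There are 913 regular ternary forms}, Mathematika \textbf{44} (1997), 332--341.

\bibitem{kim} M. Kim, \emph{Regular ternary sums of generalized polygonal numbers}, arXiv:2604.10901.

\bibitem{om} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer-Verlag, 1963.

\bibitem{w1} G. L. Watson, \emph{Some problems in the theory of numbers}, Ph.D. thesis, University of London, 1953.

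\bibitem{w2} G. L. Watson, \emph{The representation of integers by positive ternary quadratic forms}, Mathematika \textbf{1} (1954), 104--110.

\end{thebibliography}

\end{document}
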